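\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Generalized balanced binary trees in the Tamari lattice]
{Intervals of generalized balanced binary trees \\ in the Tamari lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ht}{\operatorname{h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bal}{\mathcal{B}}
\newcommand{\Tam}{\mathbb{T}}
\newcommand{\Yg}{\mathbb{Y}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\tl}{\mathtt{l}}
\newcommand{\tr}{\mathtt{r}}
\newcommand{\ts}{\mathtt{s}}

\begin{document}

\begin{abstract}
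    We determine all sets $V$ of integers for which the binary trees with
    imbalance values in $V$ are closed by interval in the Tamari lattice.
    Among the sets containing $0$, these are $\Z$, $\{-1, 0, 1\}$, and the
    sets with at most two elements. This answers a question of Giraudo, and
    we also prove his conjecture that $\{0, \beta\}$-balanced binary trees are
    pairwise incomparable. We show that an interval with
    $\{-k, 0, k\}$-balanced endpoints is a power of the lattice of partitions
    in a $k \times k$ square. For $k = 1$, we obtain Giraudo's closure and
    hypercube theorems under a one-sided hypothesis on each endpoint. Finally,
    if $V$ contains $0$ and lies in no set $\{-k, 0, k\}$, every Tamari lattice
    occurs inside an interval with $V$-balanced endpoints.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

The \emph{imbalance value} of a node of a binary tree is the height of its
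right subtree minus the height of its left subtree. The trees whose imbalance
values are all $-1$, $0$ or $1$ are the \emph{balanced} trees of Adelson-Velsky
and Landis~\cite{AVL62}. They are maintained by rotations, and right rotations
are also the covering relations of the Tamari lattice~\cite{Tam62, HT72}.
Giraudo~\cite{Gir10, Gir12} found that these two structures fit together: a
Tamari interval with balanced endpoints contains only balanced trees, and it is
a hypercube~\cite[Theorems~3.13 and~6.3]{Gir12}.
\smallskip

For $V \subseteq \Z$, let $\Bal^V$ be the set of binary trees whose imbalance
values all lie in $V$. We may assume that $0 \in V$, since otherwise $\Bal^V$
contains only the empty tree. In~\cite[Section~7.1]{Gir12}, Giraudo asks for
which $V$ the set $\Bal^V$ is closed by interval. He settles the case where $V$
consists of consecutive integers. On the basis of computer experiments, he also
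conjectures that $\Bal^{\{0, \beta\}}$ is an antichain for every $\beta$, and he
proves this for $|\beta| \leq 1$. We know of no later progress on either
problem. We solve both, by showing that
\begin{equation}
    \Bal^V \mbox{ is closed by interval} \iff
    |V| \leq 2, \quad V = \{-1, 0, 1\}, \quad \mbox{or} \quad V = \Z,
\end{equation}
and that $\Bal^V$ is an antichain exactly when $|V| \leq 2$. When closure fails,
it fails in every large enough size in which $\Bal^V$ has an element.
\smallskip

The positive cases come from one structure theorem, which concerns the sets
$\{-k, 0, k\}$. An interval with endpoints in $\Bal^{\{-k, 0, k\}}$ contains only
trees with imbalance values between $-k$ and $k$. It is a power of the lattice
of partitions in a $k \times k$ square, and its elements belonging to
$\Bal^{\{-k, 0, k\}}$ form a hypercube. The theorem needs weaker assumptions than
these, and it is new even for $k = 1$: \emph{if $T \leq T'$, no imbalance value
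of $T$ is less than $-1$, and no imbalance value of $T'$ is greater than $1$,
then every tree of $[T, T']$ is balanced}. We also show that the subsets of
$\{-k, 0, k\}$ are the only ones with such a structure. For any other $V$, the
intervals with endpoints in $\Bal^V$ contain all imbalance values and all Tamari
lattices.
\smallskip

The proof in~\cite{Gir12} follows an invariant along a chain of rotations. We
compare instead the two endpoints directly, through the orientations of their
leaves, and we do not use the theorems of~\cite{Gir12}. Two known tools are
reproved in the form that we need: the monotonicity of the canopy
(see~\cite[Section~7.3]{Gir12} and~\cite{PRV17}), and the factorization of an
interval under grafting, which underlies Chapoton's decomposition into new
intervals~\cite{Cha06}.
\smallskip

Section~\ref{sec:Prelim} fixes the notation and presents these tools.
Section~\ref{sec:Tame} contains the structure theorem, the proof of the
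conjecture, and an enumeration of the intervals. Section~\ref{sec:Wild} deals
with the sets lying in no $\{-k, 0, k\}$. The classification is completed in
Section~\ref{sec:Closure}.

\section{Preliminaries} \label{sec:Prelim}

\subsection{Binary trees and imbalance values}

A \emph{tree} is either a leaf $\bot$, or a tree $L \wedge R$ made of a root node,
a left subtree $L$ and a right subtree $R$. Leaves are not counted as nodes, and
a \emph{subtree} always consists of a node or a leaf with all its descendants.
Heights are given by $\Ht(\bot) := 0$ and
$\Ht(L \wedge R) := 1 + \max\{\Ht(L), \Ht(R)\}$. The root of $L \wedge R$ has
imbalance value $\Ht(R) - \Ht(L)$. The elements of $\Bal^V$ are called
\emph{$V$-balanced}. Throughout, $V$ is a subset of $\Z$ containing $0$.
\medskip

The \emph{perfect trees} are $P_0 := \bot$ and $P_{h+1} := P_h \wedge P_h$. They
are $V$-balanced for all $V$. In a tree other than $\bot$, every leaf is a
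\emph{left leaf} or a \emph{right leaf}, and its \emph{sibling} is the other
subtree of its parent. A \emph{cherry} is a subtree with exactly two leaves. Note
that a left leaf immediately followed by a right leaf forms a cherry with it.

\subsection{The Tamari lattice}

A \emph{rotation} replaces a subtree $(A \wedge B) \wedge C$ by
$A \wedge (B \wedge C)$. We write $T \leq T'$ if $T'$ is obtained from $T$ by a
possibly empty sequence of rotations. The trees with $n$ nodes form the Tamari
lattice $\Tam_n$. Its minimum is the left comb and its maximum is the right comb.
The leaves of comparable trees are identified from left to right. Taking mirror
images reverses the order and negates all imbalance values.
\medskip

A \emph{$V$-interval} is a Tamari interval $[T, T']$ with $T, T' \in \Bal^V$. The
set $\Bal^V$ is \emph{closed by interval} if it contains all $V$-intervals. A
\emph{hypercube} is a finite Boolean lattice.

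\begin{Lemma} \label{lem:Canopy}
    If $T \leq T'$, every left leaf of $T$ is a left leaf of $T'$. Moreover, a
    rotation changes the height of a tree by at most one.
\end{Lemma}
\begin{proof}
    A rotation changes the orientation of a leaf only when this leaf is $B$, and
    then from right to left. It changes the depth of each leaf by at most one.
\end{proof}

\subsection{Grafting and caterpillars}

If $U$ has $n$ leaves, $U(S_1, \dots, S_n)$ is the tree obtained by replacing its
$i$-th leaf by $S_i$, for all $i$.

\begin{Lemma} \label{lem:Graft}
    Let $T := U(S_1, \dots, S_n)$ and $T' := U'(S'_1, \dots, S'_n)$, where $S_i$
    and $S'_i$ have the same number of leaves for all $i$. Then $T \leq T'$ if and
    only if $U \leq U'$ and $S_i \leq S'_i$ for all $i$. In this case, grafting is
    a poset isomorphism
    \begin{equation}
        [U, U'] \times [S_1, S'_1] \times \dots \times [S_n, S'_n]
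        \longrightarrow [T, T'].
    \end{equation}
\end{Lemma}
\begin{proof}
    The \emph{span} of a subtree is the set of the positions of its leaves. Say
    that $J$ \emph{crosses} $I$ if $\min I < \min J \leq \max I < \max J$. Two spans
    of one tree never cross. A rotation removes exactly one span, that of
    $A \wedge B$, and creates the span of $B \wedge C$, which crosses it.

    If a tree has a span $J$ crossing $I$, it still has one after any rotation.
    Indeed, if $J$ is the removed span, the span of $(A \wedge B) \wedge C$ also
    crosses $I$ and is not removed. Hence a removed span never reappears.

    It follows that no chain of rotations from $T$ to $T'$ removes the span of an
    $S_i$. Every tree in such a chain has the form $W(Q_1, \dots, Q_n)$, with $Q_i$
    of the same size as $S_i$, and every step is a rotation in $W$ or in one of the
    $Q_i$. Conversely, any rotation in $W$ or in a $Q_i$ is a rotation of the
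    grafted tree.
\end{proof}

For $r, s \geq 1$, let $\Yg_{r,s}$ be the set of words with $r$ letters $\la$ and
$s$ letters $\lc$, ordered by the rewriting $\la\lc \to \lc\la$. This is the
distributive lattice of partitions in an $r \times s$ rectangle. We call its
minimum $\la^r\lc^s$ and its maximum $\lc^s\la^r$ its \emph{extreme} elements.
\medskip

Given trees $A_1, \dots, A_r$, $B$, $C_1, \dots, C_s$ and a word $w \in \Yg_{r,s}$,
we build the \emph{caterpillar} $K_w$ as follows. Start from $B$ and read $w$ from
left to right. The $i$-th letter $\la$ replaces the current tree $X$ by
$A_i \wedge X$, and the $j$-th letter $\lc$ replaces it by $X \wedge C_j$. Each
letter thus creates one node.

\begin{Lemma} \label{lem:Caterpillar}
    The map $w \mapsto K_w$ is an isomorphism from $\Yg_{r,s}$ onto
    $[K_{\la^r\lc^s}, K_{\lc^s\la^r}]$.
\end{Lemma}
\begin{proof}
    By Lemma~\ref{lem:Graft}, we may assume that $B$ and all $A_i$ and $C_j$ are
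    leaves. A rewriting $\la\lc \to \lc\la$ is a rotation, so all the $K_w$ belong
    to the interval. Any other rotation of $K_w$ takes place at a factor $\lc\lc$
    and turns some $C_j$ into a left leaf. Since $C_j$ is a right leaf of
    $K_{\lc^s\la^r}$, such a rotation leaves the interval by
    Lemma~\ref{lem:Canopy}. The chains of rotations in the interval starting from
    its minimum are therefore exactly the chains of rewritings.
\end{proof}

\begin{Lemma} \label{lem:Heights}
    Assume that $\Ht(A_i) = t + i - 1$ and $\Ht(C_j) = t + j - 1$ for all $i$ and
    $j$, and that $\Ht(B) \leq t$. Then $\Ht(K_w) = t + r + s$. The first letter of
    $w$ creates a node of imbalance value $\pm(t - \Ht(B))$. For any later letter,
    the imbalance value is the number of $\lc$ before it if this letter is $\la$,
    and minus the number of $\la$ before it if this letter is $\lc$.
\end{Lemma}
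\begin{proof}
    We check that the current tree has height $t + n$ after $n \geq 1$ letters. This
    is clear for $n = 1$. If the next letter is the $i$-th $\la$, then
    $\Ht(A_i) = t + i - 1 \leq t + n$. The new node has height $t + n + 1$ and
    imbalance value $n - (i - 1)$, as stated. The case of $\lc$ is symmetric.
\end{proof}

\section{Intervals of $\{-k, 0, k\}$-balanced binary trees} \label{sec:Tame}

In this section we fix $k \geq 1$ and set
\begin{equation}
    V_k := \{-k, 0, k\}, \qquad
    V_k^+ := V_k \cup \{v \in \Z : v > k\}, \qquad
    V_k^- := V_k \cup \{v \in \Z : v < -k\}.
\end{equation}
In order to argue by induction, we work with \emph{weighted trees}. Each leaf
carries a weight in $\N$, which is by definition its height. The heights and
imbalance values of nodes are computed by the usual rules, and rotations keep the
sequence of weights. Ordinary trees are those whose weights are all $0$.

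\subsection{Staircases}

\begin{Definition}
    Trees $A_1, \dots, A_k$, $B$, $C_1, \dots, C_k$ form a \emph{staircase of
    level $t$} if $\Ht(A_i) = \Ht(C_i) = t + i - 1$ for all $i$, and
    $\Ht(B) \in \{t, t - k\}$.
\end{Definition}

\begin{Lemma} \label{lem:Staircase}
    For a staircase of level $t$ and $w \in \Yg_{k,k}$, the tree $K_w$ has height
    $t + 2k$, and the $2k$ nodes created by $w$ have imbalance values in $[-k, k]$.
    These values all lie in $V_k$ if and only if $w$ is extreme. The value $-k$
    occurs for $w = \la^k\lc^k$, and the value $k$ occurs for $w = \lc^k\la^k$.
\end{Lemma}
\begin{proof}
    Apply Lemma~\ref{lem:Heights}. If $w$ is not extreme, its first run of equal
    letters has a length $j$ with $0 < j < k$, and the next letter creates a node
    of imbalance value $\pm j$.
\end{proof}

For example, when $k = 2$, the staircase of level $0$ made of perfect trees gives
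the interval from $(P_2 \wedge \bot) \wedge P_1$ to $P_1 \wedge (\bot \wedge P_2)$.
It has six elements, and only its endpoints are $\{-2, 0, 2\}$-balanced.

\subsection{Compatible pairs}

\begin{Definition}
    A pair $(T, T')$ of weighted trees is \emph{compatible} if $T \leq T'$, the
    tree $T$ is $V_k^+$-balanced, and the tree $T'$ is $V_k^-$-balanced.
\end{Definition}

Exchanging the two trees and taking mirror images preserves compatibility. This
is the symmetry used below.
\medskip

Let $(T, T')$ be a compatible pair with at least two leaves. By
Lemma~\ref{lem:Canopy}, each leaf has one of three types: $\tl$ if it is a left
leaf in both trees, $\tr$ if it is a right leaf in both trees, and $\ts$ if it is
a right leaf in $T$ and a left leaf in $T'$. A \emph{block} is a sequence of
consecutive leaves whose types form a word $\tl\,\ts^m\,\tr$ with $m \geq 0$.
Whenever a leaf of type $\tl$ precedes a leaf of type $\tr$, there is a block in the
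segment of leaves that they delimit. In particular blocks exist, since the first
leaf has type $\tl$ and the last one has type $\tr$. A block with $m = 0$ is a
cherry common to $T$ and $T'$.

\begin{Lemma} \label{lem:Block}
    In a compatible pair, a block with $m \geq 1$ has $m = 1$, and its weights are
    $t, b, t$ for some $t$ and some $b \in \{t, t - k\}$. The sibling in $T$ of its
    last leaf and the sibling in $T'$ of its first leaf both have height $t + k$.
\end{Lemma}
\begin{proof}
    Number the leaves of the block from $0$ to $m + 1$, and let
    $b_0, \dots, b_{m+1}$ be their weights. For $1 \leq j \leq m + 1$, the leaf $j$
    is a right leaf of $T$; let $p_j$ be the height of its sibling in $T$. For
    $0 \leq j \leq m$, the leaf $j$ is a left leaf of $T'$; let $q_j$ be the height
    of its sibling in $T'$. Compatibility gives
    \begin{equation} \label{eq:Allowed}
        p_j - b_j \in V_k^- \qquad \mbox{and} \qquad q_j - b_j \in V_k^-
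    \end{equation}
    whenever these numbers are defined. The only positive element of $V_k^-$ is $k$.

    The leaves $0$ and $1$ form a cherry of $T$, and the leaves $m$ and $m + 1$ form
    a cherry of $T'$. Thus $p_1 = b_0$ and $q_m = b_{m+1}$. For $1 \leq j \leq m$,
    the sibling in $T$ of the leaf $j + 1$ is a left subtree ending with the right
    leaf $j$, so it contains the parent of $j$. From this and the symmetric fact,
    \begin{equation} \label{eq:Growth}
        p_{j+1} > \max\{p_j, b_j\}
        \qquad \mbox{and} \qquad
        q_{j-1} > \max\{q_j, b_j\}
        \qquad (1 \leq j \leq m).
    \end{equation}

    Let $1 \leq j \leq m$ and suppose that $p_j > b_j$. Then $p_j = b_j + k$, and
    \begin{equation}
        q_j \geq b_{j+1} \geq p_{j+1} - k > p_j - k = b_j,
    \end{equation}
    so that $q_j = b_j + k$. Symmetrically, $q_j > b_j$ implies
    $p_j = q_j = b_j + k$. Hence each $j$ in $[1, m]$ is either \emph{low}, meaning
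    that $p_j = q_j = b_j + k$, or \emph{high}, meaning that $p_j, q_j \leq b_j$.

    If $m \geq 2$, then~\eqref{eq:Growth} yields a contradiction in each of the four
    cases:
    \begin{itemize}
        \item if $1$ and $2$ are low, then $p_1 < p_2 = q_2 < q_1 = p_1$;
        \item if $1$ and $2$ are high, then $b_1 < p_2 \leq b_2 < q_1 \leq b_1$;
        \item if $1$ is low and $2$ is high, then $p_1 < p_2 \leq b_2 < q_1 = p_1$;
        \item if $1$ is high and $2$ is low, then $q_2 < q_1 \leq b_1 < p_2 = q_2$.
    \end{itemize}

    Therefore $m = 1$, $p_1 = b_0$ and $q_1 = b_2$. If $1$ is low, then
    $b_0 = b_2 = b_1 + k$. If $1$ is high, then $p_2 > b_1 \geq b_2$, so
    $p_2 = b_2 + k$ and $-k < b_2 - b_1 \leq 0$. As $b_2 - b_1 = q_1 - b_1$ belongs
    to $V_k^-$, we get $b_2 = b_1$, and symmetrically $b_0 = b_1$. In both cases, set
    $t := b_0 = b_2$. By~\eqref{eq:Growth} we have $p_2 > t$ and $q_0 > t$,
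    and~\eqref{eq:Allowed} gives $p_2 = q_0 = t + k$.
\end{proof}

We call $t$ the \emph{level} of the block. A block of minimal level extends to a
whole staircase:

\begin{Proposition} \label{prop:Local}
    Let $(T, T')$ be a compatible pair with at least two leaves and no common
    cherry. There are consecutive leaves $A_k, \dots, A_1, B, C_1, \dots, C_k$
    forming a staircase such that $K_{\la^k\lc^k}$ is a subtree of $T$ and
    $K_{\lc^k\la^k}$ is a subtree of $T'$.
\end{Proposition}
\begin{proof}
    Lemma~\ref{lem:Block} applies to every block. Choose a block $A_1, B, C_1$ of
    minimal level $t$. Let $X$ be the sibling of $C_1$ in $T$, and $Y$ the sibling of
    $A_1$ in $T'$. Both have height $t + k$, and $X$ ends with the cherry
    $A_1 \wedge B$.
    \smallskip

    We first show that all leaves of $X$ are left leaves of $T'$. The first leaf of
    $X$ has type $\tl$. If $X$ had a leaf of type $\tr$, it would contain all the
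    leaves of a block, of some level $t'$. The parent in $T$ of the last leaf of this
    block would be a node of $X$ of height $t' + k + 1$. This gives $t' < t$, against
    the choice of $t$.
    \smallskip

    Next, decompose $X$ along its right branch: $X_1 := A_1 \wedge B$,
    $X_i = A_i \wedge X_{i-1}$ for $2 \leq i \leq n$, and $X_n = X$. We have
    $\Ht(X_1) = t + 1$. If $\Ht(A_i) > \Ht(X_{i-1})$ for some $i \geq 2$, the root of
    $X_i$ has imbalance value $-k$, and $\Ht(X_i) > \Ht(X_1) + k > \Ht(X)$, which is
    impossible. Hence $\Ht(X_i) = t + i$ and $\Ht(A_i) \leq t + i - 1$ for all $i$,
    and $n = k$.
    \smallskip

    Set $Z_0 := Y$ and $Z_i := A_i \wedge Z_{i-1}$. We prove by induction on
    $i \in [1, k]$ that $A_i$ is a leaf of weight $t + i - 1$ and that $Z_i$ is a
    subtree of $T'$ of height $t + k + i$. This holds for $i = 1$. For $i \geq 2$, let
    $F$ be the last leaf of $A_i$. It is a left leaf of $T'$, so its sibling $Z$ in
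    $T'$ is the largest subtree of $T'$ beginning with the next leaf. Thus $Z$
    contains $Z_{i-1}$, and since $T'$ is $V_k^-$-balanced,
    \begin{equation}
        \Ht(F) \geq \Ht(Z) - k \geq \Ht(Z_{i-1}) - k = t + i - 1
        \geq \Ht(A_i) \geq \Ht(F).
    \end{equation}
    Equality holds throughout. A proper subtree has a strictly smaller height, so
    $A_i = F$ and $Z = Z_{i-1}$. This completes the induction.
    \smallskip

    By symmetry, $Y = (\cdots((B \wedge C_1) \wedge C_2) \cdots) \wedge C_k$, where
    $C_i$ is a leaf of weight $t + i - 1$, and
    $(\cdots((X \wedge C_1) \wedge C_2) \cdots) \wedge C_k$ is a subtree of $T$. This
    subtree is $K_{\la^k\lc^k}$, and $Z_k$ is $K_{\lc^k\la^k}$.
\end{proof}

\subsection{The shape of the intervals}

\begin{Theorem} \label{thm:Structure}
    Let $T \leq T'$ be such that $T$ is $V_k^+$-balanced and $T'$ is
    $V_k^-$-balanced. There are an integer $d \geq 0$ and an isomorphism
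    $[T, T'] \simeq (\Yg_{k,k})^d$ with the following properties.
    \begin{enumerate}[label = {\it (\roman*)}]
        \item All trees of $[T, T']$ are $[-k, k]$-balanced and have the same height.
        \item The $V_k$-balanced trees of $[T, T']$ correspond to the tuples of
        extreme words. In particular, they include $T$ and $T'$, and they form a
        hypercube of dimension $d$.
        \item If $d \geq 1$, then $-k$ is an imbalance value of $T$, and $k$ is an
        imbalance value of $T'$. \label{item:Values}
    \end{enumerate}
\end{Theorem}
\begin{proof}
    We prove the statement for weighted trees, by induction on the number of leaves.
    It is trivial for one leaf. Otherwise, Proposition~\ref{prop:Local} provides
    subtrees $S$ of $T$ and $S'$ of $T'$ on the same leaves, which are either one and
    the same cherry, or the two extreme caterpillars of a staircase of leaves.

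    The statement holds for $(S, S')$. In the first case we take $d = 0$ and use
    $V_k^+ \cap V_k^- = V_k$. In the second case we take $d = 1$ and use
    Lemmas~\ref{lem:Caterpillar} and~\ref{lem:Staircase}. In particular, all trees of
    $[S, S']$ have the same height $e$.

    Contract $S$ in $T$, and $S'$ in $T'$, to a leaf of weight $e$. Let $U$ and $U'$
    be the resulting trees. The remaining nodes keep their imbalance values, and
    $U \leq U'$ by Lemma~\ref{lem:Graft}. So $(U, U')$ is a compatible pair with fewer
    leaves, and the statement holds for it. By Lemma~\ref{lem:Graft} again,
    \begin{equation}
        [T, T'] \simeq [U, U'] \times [S, S'].
    \end{equation}
    Since each $Q \in [S, S']$ has height $e$, the tree corresponding to $(W, Q)$ has
    the height of $W$, and its imbalance values are those of $W$ together with those
    of $Q$. All the assertions pass to the product.
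\end{proof}

Since $V_1^+ = \{v : v \geq -1\}$, $V_1^- = \{v : v \leq 1\}$ and $\Yg_{1,1}$ has two
elements, the case $k = 1$ strengthens Theorems~3.13 and~6.3 of~\cite{Gir12}:

\begin{Corollary} \label{cor:AVL}
    Let $T \leq T'$. If all imbalance values of $T$ are at least $-1$ and all those of
    $T'$ are at most $1$, then $[T, T']$ is a hypercube consisting of balanced trees.
\end{Corollary}

Giraudo's conjecture also follows.

\begin{Corollary} \label{cor:Antichain}
    For every $\beta \in \Z$, the set $\Bal^{\{0, \beta\}}$ is an antichain.
\end{Corollary}
\begin{proof}
    Let $T \leq T'$ be $\{0, \beta\}$-balanced, and apply Theorem~\ref{thm:Structure}
    with $k := \max\{|\beta|, 1\}$. The set $\{0, \beta\}$ does not contain both $k$
    and $-k$, so $d = 0$ by~\ref{item:Values}. Thus $T = T'$.
\end{proof}

\subsection{Enumeration}

Let $I_h$ be the sum of $x^n \xi^d$ over the $V_k$-intervals whose trees have height
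$h$, where $n$ is the number of leaves and $d$ is given by
Theorem~\ref{thm:Structure}.

\begin{Proposition}
    We have $I_h = 0$ for $h < 0$, $I_0 = x$, and for $h \geq 1$,
    \begin{equation}
        I_h = I_{h-1}^2 + 2 I_{h-1} I_{h-1-k}
        + \xi \, (I_{h-2k} + I_{h-3k}) \prod_{i=0}^{k-1} I_{h-2k+i}^2.
    \end{equation}
\end{Proposition}
\begin{proof}
    Repeat the contraction in the proof of Theorem~\ref{thm:Structure} until one leaf
    remains. The last contraction shows that a $V_k$-interval of height $h \geq 1$ is
    obtained in one of two ways. Either two $V_k$-intervals, whose heights differ by
    an element of $V_k$, are grafted on a cherry. Or $2k + 1$ such intervals, whose
    heights form a staircase of level $h - 2k$, are grafted on
    $[K_{\la^k\lc^k}, K_{\lc^k\la^k}]$. The first case occurs exactly when the roots of
    the two endpoints split the leaves at the same place, and in each case the pieces
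    are uniquely determined. Conversely, both constructions give $V_k$-intervals, by
    Lemmas~\ref{lem:Graft} and~\ref{lem:Staircase}.
\end{proof}

For $k = 1$ and $\xi = 1$, we get $I_1 = x^2$, $I_2 = 3x^3 + x^4$ and
$I_3 = 7x^5 + 12x^6 + 6x^7 + x^8$, in agreement with the values
in~\cite[Section~6.2]{Gir12}.

\section{Intervals for the other sets of imbalance values} \label{sec:Wild}

Let us call $V$ \emph{wild} if it lies in no $V_k$, that is, if it has two nonzero
elements with different absolute values.

\subsection{Comparable trees of different heights}

Set $S \circ Q := S(Q, \dots, Q)$. This tree has height $\Ht(S) + \Ht(Q)$, and its
imbalance values are those of $S$ and of $Q$. By Lemma~\ref{lem:Graft}, the set
\begin{equation}
    \Sigma_V := \left\{ (\Ht(S), \Ht(S')) : S, S' \in \Bal^V, \ S \leq S' \right\}
\end{equation}
is therefore closed under addition. It contains $(0, 0)$ and $(1, 1)$.

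\begin{Lemma} \label{lem:Shift}
    If $u, v \in V$ and $0 < u < v$, then $(v, u + v) \in \Sigma_V$. If
    $-\alpha, \beta \in V$ and $\alpha, \beta > 0$, then
    $(2\alpha + \beta, \alpha + 2\beta) \in \Sigma_V$. Consequently, if $V$ is wild,
    $\Sigma_V$ contains a pair $(p, p')$ with $p \neq p'$.
\end{Lemma}
\begin{proof}
    In both cases we use the trees $K_{\la^r\lc^s} \leq K_{\lc^s\la^r}$ with
    $B := \bot$.

    In the first case, take $r := u$, $s := v - u$, $A_i := P_{i-1}$ and
    $C_j := P_{u+j-1}$. Then $K_{\la^r\lc^s} = P_v$. In $K_{\lc^s\la^r}$, the letters
    $\lc$ create the imbalance values $u, 0, \dots, 0$ and lead to height $v$. Each
    letter $\la$ then creates the value $v$, and the final height is $u + v$.

    In the second case, take $r := \beta$, $s := \alpha$, $A_i := P_{\alpha+i-1}$ and
    $C_j := P_{\beta+j-1}$. In $K_{\la^r\lc^s}$, the letters $\la$ create the values
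    $-\alpha, 0, \dots, 0$ and lead to height $\alpha + \beta$. Each letter $\lc$ then
    creates the value $-\alpha$, and the final height is $2\alpha + \beta$. In
    $K_{\lc^s\la^r}$, the letters $\lc$ create the values $\beta, 0, \dots, 0$ and lead
    to height $\alpha + \beta$. Each letter $\la$ then creates the value $\beta$, and
    the final height is $\alpha + 2\beta$.

    Finally, a wild set has two positive elements, or two negative elements, or
    elements $-\alpha < 0 < \beta$ with $\alpha \neq \beta$. The case of two negative
    elements is the mirror image of the first one.
\end{proof}

\begin{Proposition} \label{prop:AllValues}
    If $V$ is wild, every integer is an imbalance value of some tree of some
    $V$-interval.
\end{Proposition}
\begin{proof}
    Let $n \in \Z$. Taking a multiple of the pair $(p, p')$, we find $V$-balanced trees
    $S \leq S'$ whose heights differ by at least $|n|$. By Lemma~\ref{lem:Canopy}, some
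    $Q \in [S, S']$ satisfies $|\Ht(Q) - \Ht(S)| = |n|$. The trees $S \wedge Q$ and
    $Q \wedge S$ belong to the $V$-interval $[S \wedge S, S' \wedge S']$, and the root of
    one of them has imbalance value $n$.
\end{proof}

\subsection{Tamari lattices as subintervals}

The next construction uses trees with congruent leaf depths. Congruences of this
kind are studied, for other purposes, in~\cite{HH17, LW23}.

\begin{Lemma} \label{lem:Depths}
    For all $\delta \geq 1$ and $m \geq 0$, there are trees $U \leq U'$ such that each
    leaf has the same depth modulo $\delta$ in $U$ and in $U'$, and $[U, U']$ contains
    an interval isomorphic to $\Tam_{m+1}$.
\end{Lemma}
\begin{proof}
    Set $e := \delta - 1$. Let $\lambda$ be the $e$-th iterate of
    $X \mapsto X \wedge \bot$, and $\rho$ the $e$-th iterate of
    $X \mapsto \bot \wedge X$. Define $D_0 := D'_0 := \bot$ and
    \begin{equation}
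        D_{j+1} := \lambda(D_j \wedge \rho(\bot)), \qquad
        D'_{j+1} := \rho(\lambda(\bot) \wedge D'_j).
    \end{equation}
    We take $U := D_m \wedge \bot$ and $U' := \bot \wedge D'_m$.

    In $D_{j+1}$, the subtrees $D_j$ and $\rho(\bot)$ are rooted at depth $\delta$.
    Modulo $\delta$, the leaf depths of $D_{j+1}$ are thus those of $D_j$ followed by the
    palindrome $\pi := (1, \dots, e)(e)(e, \dots, 1)$ of length $2e + 1$. Hence $D_m$ has
    the depth sequence $0\,\pi^m$, and its mirror image $D'_m$ has the sequence
    $\pi^m\,0$. Both $U$ and $U'$ have the sequence $0\,\pi^m\,0$ with every entry
    increased by one.

    Set $M := \rho(\lambda(\bot))$. Repeated rotations give
    $\lambda(X \wedge Y) \leq X \wedge \lambda(Y)$,
    $\rho(X) \wedge Y \leq \rho(X \wedge Y)$ and $\lambda(\rho(\bot)) \leq M$. Therefore
    $D_{j+1} \leq D_j \wedge M$ and $M \wedge D'_j \leq D'_{j+1}$. If $G$ and $G'$ are
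    the left and right combs with $m + 2$ leaves, we obtain
    \begin{equation}
        U \leq G(\bot, M, \dots, M, \bot) \leq G'(\bot, M, \dots, M, \bot) \leq U'.
    \end{equation}
    By Lemma~\ref{lem:Graft}, the two middle trees bound an interval isomorphic to
    $[G, G'] = \Tam_{m+1}$.
\end{proof}

\begin{Proposition} \label{prop:Universal}
    If $V$ is wild, every Tamari lattice is isomorphic to an interval contained in a
    $V$-interval.
\end{Proposition}
\begin{proof}
    Take $(p, p') \in \Sigma_V$ with $\delta := |p' - p| \geq 1$, and take $U \leq U'$ as
    in Lemma~\ref{lem:Depths}. Let $d_i$ and $d'_i$ be the depths of the $i$-th leaf in
    $U$ and $U'$. Since $d_i \equiv d'_i \pmod \delta$, each pair $(-d_i, -d'_i)$ is an
    integer combination of $(1, 1)$ and $(p, p')$. Adding a large multiple $(N, N')$ of
    $(1, 1) + (p, p')$ makes all the coefficients nonnegative. So there are $V$-balanced
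    trees $S_i \leq S'_i$ of heights $N - d_i$ and $N' - d'_i$.

    In $T := U(S_1, S_2, \dots)$, every vertex of $U$ of depth $j$ has height $N - j$. All
    nodes of $U$ thus have imbalance value $0$ in $T$, and $T$ is $V$-balanced. The same
    holds for $T' := U'(S'_1, S'_2, \dots)$. By Lemma~\ref{lem:Graft}, the $V$-interval
    $[T, T']$ contains an interval isomorphic to $[U, U']$.
\end{proof}

\subsection{The subposet of $V$-balanced binary trees}

We now forget the trees that are not $V$-balanced, and consider the induced poset
$(\Bal^V, \leq)$.

\begin{Proposition} \label{prop:NotCube}
    If $V$ is wild, some interval of the poset $(\Bal^V, \leq)$ is not a hypercube.
\end{Proposition}
\begin{proof}
    Suppose that all its intervals are hypercubes. Let $S \leq S'$ be $V$-balanced and set
    $\delta := \Ht(S') - \Ht(S)$. We claim that $\pm\delta \in V$. Consider the
    $V$-balanced trees
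    \begin{equation}
        Z := S \circ S, \qquad X := S \circ S', \qquad
        Y := S' \circ S, \qquad Z' := S' \circ S'.
    \end{equation}
    We have $\Ht(X) = \Ht(Y) = \Ht(Z) + \delta$. By Lemma~\ref{lem:Graft}, the only common
    lower bound of $X$ and $Y$ in $[Z, Z']$ is $Z$, and their only common upper bound is
    $Z'$.

    Let $H$ be the interval of $(\Bal^V, \leq)$ from $Z \wedge Z$ to $Z' \wedge Z'$. We
    write its elements $L \wedge R$ as pairs $(L, R)$, ordered componentwise, and its meet
    and join as $\sqcap$ and $\sqcup$. It contains $(X, X)$, $(Y, Y)$ and $(X, Y)$, and the
    first two are complements of each other. The element $(X, Y) \sqcap (X, X)$ has the
    form $(W, Z)$ with $W \leq X$. Note that $(W, W) \in H$. By distributivity,
    \begin{equation}
        (X, Y) = (W, Z) \sqcup \bigl((X, Y) \sqcap (Y, Y)\bigr)
        \leq (W, W) \sqcup (Y, Y) =: (G, G').
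    \end{equation}
    Thus $G$ is above $X$ and $Y$, so $G = Z'$. Moreover $(G', G') \in H$ is an upper bound
    of $(W, W)$ and $(Y, Y)$, so $G \leq G'$ and $G' = Z'$. As $(W, W) \leq (X, X)$, it
    follows that $(W, W)$ is a complement of $(Y, Y)$. Complements are unique in $H$, so
    $W = X$. Hence $X \wedge Z$ is $V$-balanced, and $-\delta \in V$. The same argument with
    the two components exchanged gives $\delta \in V$.
    \smallskip

    By the claim and Lemma~\ref{lem:Shift}, $V$ contains all multiples of some nonzero
    integer. Let $u < v$ be its two smallest positive elements and $-\alpha$ its largest
    negative element. Consider the caterpillars $K_w$ for $w \in \Yg_{\alpha, v}$, with
    $B := \bot$, $A_i := P_{i-1}$ and $C_j := P_{j-1}$. By Lemma~\ref{lem:Heights}, $K_w$ is
    $V$-balanced if and only if each $\lc$ has $0$ or $\alpha$ letters $\la$ before it, and
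    each $\la$ has $0$, $u$ or $v$ letters $\lc$ before it. This means that
    $w = \lc^j\la^\alpha\lc^{v-j}$ with $j \in \{0, u, v\}$. By
    Lemma~\ref{lem:Caterpillar}, $(\Bal^V, \leq)$ has an interval with exactly three
    elements, a contradiction.
\end{proof}

\subsection{A dichotomy}

\begin{Theorem} \label{thm:Dichotomy}
    For $V \subseteq \Z$ containing $0$, the following are equivalent.
    \begin{enumerate}[label = {\it (\roman*)}]
        \item $V \subseteq \{-k, 0, k\}$ for some $k \geq 1$.
        \item Comparable $V$-balanced trees have the same height.
        \item The imbalance values of the trees of all $V$-intervals form a bounded set.
        \item Every $V$-interval is a distributive lattice.
        \item Some Tamari lattice is not isomorphic to any interval contained in a
        $V$-interval.
        \item Every interval of the poset $(\Bal^V, \leq)$ is a hypercube.
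    \end{enumerate}
\end{Theorem}
\begin{proof}
    Since $\Tam_3$ is a pentagon, {\it (iv)} implies {\it (v)}. If {\it (i)} holds, then
    Theorem~\ref{thm:Structure} gives {\it (ii)}, {\it (iii)} and {\it (iv)}. It also gives
    {\it (vi)} when $V = V_k$, and Corollary~\ref{cor:Antichain} does so when
    $V \subsetneq V_k$. If {\it (i)} fails, then {\it (ii)}, {\it (iii)}, {\it (v)} and
    {\it (vi)} fail, by Lemma~\ref{lem:Shift} and Propositions~\ref{prop:AllValues},
    \ref{prop:Universal} and~\ref{prop:NotCube} respectively.
\end{proof}

\section{Closure by interval} \label{sec:Closure}

\subsection{The classification}

\begin{Theorem} \label{thm:Main}
    Let $V \subseteq \Z$ contain $0$. The set $\Bal^V$ is closed by interval in the Tamari
    lattice if and only if $|V| \leq 2$, $V = \{-1, 0, 1\}$ or $V = \Z$. It is an antichain
    if and only if $|V| \leq 2$.
\end{Theorem}
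\begin{proof}
    If $|V| \leq 2$, then $\Bal^V$ is an antichain by Corollary~\ref{cor:Antichain}, and so
    it is closed by interval. If $|V| \geq 3$, then $V$ is wild or equal to some $V_k$.

    If $V$ is wild, $\Bal^V$ is not an antichain by Lemma~\ref{lem:Shift}. By
    Proposition~\ref{prop:AllValues}, it is closed by interval only if $V = \Z$, in which
    case closure is obvious.

    If $V = V_k$, a staircase of perfect trees gives, by Lemmas~\ref{lem:Caterpillar}
    and~\ref{lem:Staircase}, a $V$-interval isomorphic to $\Yg_{k,k}$ in which exactly two
    trees are $V$-balanced. So $\Bal^V$ is not an antichain, and it is not closed by
    interval if $k \geq 2$. For $k = 1$, it is closed by Corollary~\ref{cor:AVL}.
\end{proof}

\subsection{Trees of a given size}

It remains to see that the failure of closure is not confined to a few sizes. We use the
following consequence of a theorem of Nathanson~\cite{Nat72}. Let $\Lambda$ be a finite
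set of at least two integers, and let $\mu$ be the greatest common divisor of their
differences. There is a constant $c$ such that, for all large $j$, every integer of
$[j \min\Lambda + c, \; j \max\Lambda - c]$ congruent to $j \min\Lambda$ modulo $\mu$ is a
sum of $j$ elements of $\Lambda$.

\begin{Proposition}
    Assume that $\Bal^V$ is not closed by interval. For all large enough $n$, the set of
    $V$-balanced trees with $n$ leaves is either empty or not closed by interval.
\end{Proposition}
\begin{proof}
    Call a $V$-interval \emph{bad} if it is not contained in $\Bal^V$. Grafting one perfect
    tree on all leaves of its endpoints keeps it bad, and raises both heights by any desired
    amount. We first find a bad $V$-interval whose endpoints have the same height. By
    Theorem~\ref{thm:Main}, there are two cases up to mirror images.

    If $V = \{-\alpha, 0, \beta\}$ with $\alpha, \beta \geq 1$ not both equal to $1$, take the
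    caterpillars indexed by $\Yg_{\alpha, \beta}$, with $B := \bot$, $A_i := P_{i-1}$ and
    $C_j := P_{j-1}$. By Lemma~\ref{lem:Heights}, the two extreme ones are $V$-balanced of
    height $\alpha + \beta$. Both $-1$ and $1$ occur as imbalance values in the interval, so
    it is bad.

    Otherwise, $V \neq \Z$ and $V$ has elements $0 < u < v$. The proof of
    Proposition~\ref{prop:AllValues}, applied to the pair $(v, u + v)$, gives a bad
    $V$-interval $[Q, Q']$ with $\Ht(Q') - \Ht(Q) = ju$ for some $j \geq 1$. Choose
    $V$-balanced trees $R \leq R'$ with $\Ht(R') - \Ht(R) = (j - 1)u$. By grafting perfect
    trees, we arrange that $\Ht(R) = \Ht(Q) + u$, so that $\Ht(R') = \Ht(Q')$. Then
    $[Q \wedge R, Q' \wedge R']$ is a bad $V$-interval with height difference $(j - 1)u$.
    After $j$ such steps the difference is zero.
    \smallskip

    Let $g$ be the greatest common divisor of $V$, and set $\mu := 2^g - 1$. Let $\Lambda_h$ be
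    the set of the numbers of leaves of the $V$-balanced trees of height $h$. By induction on
    $h$, all its elements are congruent to $2^h$ modulo $\mu$. For $v \in V \setminus \{0\}$,
    let $E_v$ be $\bot \wedge P_v$ if $v > 0$, and $P_{-v} \wedge \bot$ otherwise. Replacing a
    subtree $P_{|v|+1}$ of $P_h$ by $E_v$ removes $2^{|v|} - 1$ leaves. So, for large $h$, the
    differences of the elements of $\Lambda_h$ have greatest common divisor $\mu$. The trees
    $E_v \circ \dots \circ E_v \circ P_i$ show that $\max\Lambda_h / \min\Lambda_h$ tends to
    infinity. Fix $h$ so large that the greatest common divisor is $\mu$, that this ratio
    exceeds $2^g$, and that there is a bad $V$-interval $[S, S']$ with both endpoints of
    height $h$.

    Graft $S$ or $S'$ on the first leaf of $P_t$, and arbitrary $V$-balanced trees of height $h$
    on its $2^t - 1$ other leaves. This gives the endpoints of a bad $V$-interval. By Nathanson's
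    theorem, for large $t$ we obtain in this way every number of leaves
    $n \equiv 2^{h+t} \pmod \mu$ in the range
    \begin{equation}
        2^t \min\Lambda_h + c' \leq n \leq 2^t \max\Lambda_h - c',
    \end{equation}
    where $c'$ does not depend on $t$. The ranges for $t$ and $t + g$ overlap when $t$ is large,
    and they concern the same residue modulo $\mu$. Hence we obtain every large $n$ congruent to a
    power of $2$ modulo $\mu$. For the other $n$, there is no $V$-balanced tree with $n$ leaves.
\end{proof}

\end{document}
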